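# Fundamental groups of complete Kähler manifolds with nonnegative Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Wei, every finitely generated torsion-free nilpotent group is the fundamental group of a complete manifold with positive Ricci curvature. We show that this fails for Kähler metrics which have, on the universal cover, a potential bounded from below. If such a metric is complete and has nonnegative Ricci curvature, then all finitely generated subgroups of the fundamental group are virtually abelian. No assumption is made on dimension, volume growth, curvature decay or tangent cones. Every finitely generated virtually abelian group occurs. The main step is a bound on the distortion of deck transformations, proved by counting holomorphic functions built at many different scales.

## 1. Introduction

### 1.1. Virtual abelianity under nonnegative Ricci curvature

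A closed manifold with $\mathrm{Ric}\ge0$ has virtually abelian fundamental group, by the splitting theorem [CG71]. For open manifolds the group is virtually nilpotent [KW11], it need not be finitely generated [BNS25], and every finitely generated virtually nilpotent group occurs [Wei88, Wil00]. Deciding for which open manifolds virtual abelianity survives is one of the main problems of the subject (see [NPZ26a, §1]). We study its Kähler case.

**Question 1.1.** Let $X$ be a complete Kähler manifold with $\mathrm{Ric}\ge0$. Is every finitely generated subgroup of $\pi_1(X)$ virtually abelian?

The known criteria restrict the asymptotic geometry or strengthen the curvature condition. Virtual abelianity holds in each of the following cases:

- the universal cover is conic at infinity and the escape rate is not maximal [Pan24];
- the volume growth is linear [NPZ24];
- the diameter growth is sublinear and the real dimension is less than 12 [NPZ26b];
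- the manifold is Kähler with positive bisectional curvature, in which case the group is finite [DPS26].

The splitting argument is not available for Kähler metrics, even Ricci-flat ones. The Calabi–Yau manifolds of Collins and Li [CL22] have loops of infinite order which become arbitrarily short at infinity.

Noncompact Kähler metrics are usually constructed from a potential, as in [TY90, CL22]. Our main result answers Question 1.1 when there is a potential bounded from below, and also when the metric is only dominated by a suitable Levi form.

**Theorem A** (= Theorem 5.1)**.** *Let $(X,\omega)$ be a complete Kähler manifold of dimension $n$ with $\mathrm{Ric}\ge0$. Assume one of the following.*

(a) *On the universal cover, $\omega=dd^c\rho$ for a function $\rho$ bounded from below.*

(b) *There is a smooth function $\rho\geq 0$ on $X$ with $dd^c\rho\ge\omega$ and $|\nabla\rho|^2\le C(1+\rho)$.*

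*Then $\pi_1(X)$ has a nilpotent subgroup of index at most $C(n)$ whose commutator subgroup is a torsion group. In particular, every finitely generated subgroup of $\pi_1(X)$ is virtually abelian. If $\pi_1(X)$ is torsion-free, it has an abelian subgroup of index at most $C(n)$.*

Condition (a) holds whenever $\omega$ is the Levi form of an exhaustion function of a Stein manifold. Condition (b) does not require $\omega$ to be exact. By Example 5.5, the finitely generated groups arising in Theorem A are exactly the virtually abelian ones.

We do not settle Question 1.1 in the absence of (a) and (b). For instance, both conditions exclude compact complex curves in the universal cover.

### 1.2. A distortion theorem

In the Riemannian setting, a deck transformation $\gamma$ of infinite order can satisfy $d(p,\gamma^kp)=O(k^{\theta})$ with $\theta>0$ arbitrarily small [PW22]. In our setting the exponent must exceed $1/2$, the value forced by a Heisenberg subgroup.

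**Theorem B** (see Theorem 5.2)**.** *Let $M$ be a complete Kähler manifold of dimension $n$ with $\mathrm{Ric}\ge0$ and with a potential bounded from below. Let $\gamma$ be a holomorphic isometry generating a free and properly discontinuous action of $\mathbb Z$. Then*
$$\limsup_{k\to\infty}\frac{\log d(p,\gamma^kp)}{\log k}\ \ge\ \frac12+\frac1{2n}.$$

The potential yields plurisubharmonic weights of subquadratic growth. If $\gamma$ were too distorted, these weights would give, at many scales, a holomorphic eigenfunction of $\gamma$ which oscillates along the orbit much faster than it grows. Such eigenfunctions from distant scales are independent in a quantitative sense. Their monomials then outnumber the available Taylor coefficients at $p$.

### Convention and notation

- Manifolds are connected, and $n$ is the complex dimension.
- We put $dd^c=\frac i2\partial\bar\partial$, and $\Delta$ is the Riemannian Laplacian. A *potential* is a smooth function $\rho$ with $dd^c\rho=\omega$. It satisfies $\Delta\rho=4n$.
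- We fix a base point $p$ and write $|x|=d(p,x)$, $B_r=B(p,r)$ and $V(r)=\operatorname{vol}B_r$. The mean value over a set is denoted by $\operatorname{avg}$.
- The constants $c,C>0$ may change from line to line.
- For an integer $L\ge1$ we put $S_L(t)=\frac1L\sum_{k=0}^{L-1}e^{ikt}$. Then
$$|S_L(t)-1|\le L|t|,\qquad\text{and}\qquad |S_L(t)|\le\tfrac12\ \text{ if }\ \tfrac{2\pi}L\le|t|\le\pi. \tag{1.1}$$

## 2. Technical preliminaries

### 2.1. Manifolds with nonnegative Ricci curvature

We will use the following results.

**Theorem 2.1.** *Let $M$ be a complete Riemannian manifold of real dimension $2n$ with $\mathrm{Ric}\ge0$. The following hold, with constants $C,q>0$ depending only on $n$.*

1. *(Bishop–Gromov) $V(R)\le(R/r)^{2n}V(r)$ for $r\le R$.*
2. *([LS84]) If $v\ge0$ is subharmonic on $B_{2r}$, then $\sup_{B_r}v\le C\operatorname{avg}_{B_{2r}}v$.*
3. *([Li12, Ch. 11]) If $v\ge0$ is superharmonic on $B_{16r}$, then $\operatorname{avg}_{B_r}v^q\le C(\inf_{B_r}v)^q$.*
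4. *([LY86]) A positive solution of $u_t=\Delta u$ on $M\times(0,\infty)$ satisfies $|\nabla u|^2\le uu_t+nu^2/t$.*
5. *([CM97]) The harmonic functions which are $O(1+|x|^2)$ form a finite-dimensional space.*
6. *([KW11]) $\pi_1(M)$ has a nilpotent subgroup of index at most $C$.* ∎

For $r>0$ we set
$$\chi_r(x)=(1+|x|/r)^{-n-1}.$$
Then $|\nabla\log\chi_r|\le(n+1)/(r+|x|)$. Summing (1) over dyadic annuli gives
$$\int_M\chi_r^2\le CV(r),\qquad\int_{M\setminus B_{\Lambda r}}\chi_r^2\le C\Lambda^{-2}V(r)\quad(\Lambda\ge1). \tag{2.1}$$

### 2.2. A weighted $L^2$ estimate

From now on $(M,\omega)$ is a complete Kähler manifold with $\mathrm{Ric}\ge0$.

Let $\Theta$ be a positive $(1,1)$-form. At a given point, choose coordinates with $\omega=\frac i2\sum dw_j\wedge d\bar w_j$ and $\Theta=\frac i2\sum\theta_j\,dw_j\wedge d\bar w_j$. For $\xi=\sum\xi_j\,d\bar w_j$ we put
$$\Theta[\xi]=\sum\theta_j|\xi_j|^2,\qquad|\xi|^2_\Theta=\sum\theta_j^{-1}|\xi_j|^2.$$
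If $v$ is real and $\Theta\ge\frac i2\partial v\wedge\bar\partial v$, then $|\bar\partial v|_\Theta\le1$.

The next lemma is the Hörmander–Andreotti–Vesentini estimate with an additional Lipschitz weight, in the manner of [DF83, BC00].

**Lemma 2.2.** *There are constants $Q_0,C_0$ depending only on $n$ with the following property. Let $\varphi$ be a smooth function with $\Theta:=dd^c\varphi\ge Q_0(r+|x|)^{-2}\omega$. Let $w=1$ or $w=\chi_r^2$, and let $g$ be locally Lipschitz with $\int|g|^2we^{-\varphi}<\infty$. Then there is a holomorphic function $G$ on $M$ such that*
$$\int_M|G-g|^2we^{-\varphi}\le C_0\int_M|\bar\partial g|_\Theta^2\,we^{-\varphi}.$$

*Proof.* All integrals and adjoints are taken with respect to $e^{-\varphi}d\mathrm{vol}$. Since $\mathrm{Ric}\ge0$, the Bochner–Kodaira formula gives
$$\int\Theta[\xi]\le C\int\big(|\bar\partial\xi|^2+|\bar\partial^*\xi|^2\big)$$
for $(0,1)$-forms. By completeness, this holds on $\operatorname{Dom}\bar\partial\cap\operatorname{Dom}\bar\partial^*$ [Dem, Ch. VIII].

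Let $\xi\in\ker\bar\partial\cap\operatorname{Dom}\bar\partial^*$ and put $b=\min(w^{-1/2},j)$ with $j\geq 1$. Applying the inequality to $b\xi$ gives
$$\int b^2\,\Theta[\xi]\le C\int b^2|\bar\partial^*\xi|^2+C\int\frac{b^2|\xi|^2}{(r+|x|)^2}.$$
If $Q_0$ is large, the last term is absorbed by the left side.

Suppose first that $g$ has compact support, and take $j$ so large that $b^{-2}=w$ on this support. Let $\xi\in\operatorname{Dom}\bar\partial^*$. Projecting $\xi$ to $\ker\bar\partial$ changes neither $\langle\bar\partial g,\xi\rangle$ nor $\bar\partial^*\xi$. Hence
$$|\langle\bar\partial g,\xi\rangle|^2\le C_0\int w|\bar\partial g|^2_\Theta\cdot\int b^2|\bar\partial^*\xi|^2.$$
The Riesz theorem gives $v$ with $\bar\partial v=\bar\partial g$ and $\int b^{-2}|v|^2\le C_0\int w|\bar\partial g|_\Theta^2$. Since $b^{-2}\ge w$, the function $G=g-v$ is as required.

In general, apply this to $\zeta_lg$, where $\zeta_l=\min\big(1,(2-|x|/l)_+\big)$. The functions $|\bar\partial\zeta_l|_\Theta$ are uniformly bounded and their supports leave every compact set. Thus $\int w|g|^2|\bar\partial\zeta_l|^2_\Theta\to0$. We conclude by Montel's theorem and Fatou's lemma. ∎

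## 3. Admissible functions and Kähler potentials

**Definition 3.1.** Let $\kappa\ge2$. A smooth function $\rho\ge0$ on $M$ is *$\kappa$-admissible* if
$$dd^c\rho\ge\omega,\qquad|\nabla\rho|^2\le4\kappa\rho.$$

For a potential, the gradient bound is automatic.

**Proposition 3.2.** *Every nonnegative potential on $M$ is $(n+1)$-admissible.*

*Proof.* After adding an arbitrarily small constant, we may assume $\rho>0$. Put $P=|\nabla\rho|^2/\rho$.

*Step 1.* The function $u=\rho+4nt$ is a positive solution of the heat equation. Theorem 2.1(4) at time $t=\rho(x)/4n$ gives $P\le8n+16n^2$. In particular $\sqrt\rho$ is Lipschitz, so $\rho\le C(1+|x|^2)$.

*Step 2.* We improve the constant by the Omori–Yau argument. Let $P_*=\sup P$, which is positive. For $\eta>0$, let $x_\eta$ be a maximum point of $P-\eta\log(1+|x|^2)$. Then $P(x_\eta)\to P_*$ as $\eta\to0$. By Laplacian comparison, with Calabi's barrier if $x_\eta$ is a cut point, at $x_\eta$ we have
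$$\sqrt\rho\,|\nabla P|\le C\eta,\qquad\rho\,\Delta P\le C\eta.$$

Since $dd^c\rho=\omega$, we can write $\nabla^2\rho=2\,\mathrm{Id}+H$, where $H$ is symmetric and anticommutes with the complex structure. Let $e=\nabla\rho/|\nabla\rho|$. Differentiating $|\nabla\rho|^2=P\rho$ at $x_\eta$ gives
$$He=(P/2-2)e+O(\eta).$$
Moreover $|\nabla^2\rho|^2=8n+|H|^2\ge8n+2|He|^2$. Bochner's formula now yields, at $x_\eta$,
$$4nP+C\eta\ \ge\ \Delta(P\rho)\ \ge\ 2|\nabla^2\rho|^2\ \ge\ 16n+(P-4)^2-C\eta.$$
In the limit, $(P_*-4)^2\le4n(P_*-4)$. Hence $P_*\le4(n+1)$. ∎

The next lemma explains why no invariance is assumed in Theorem A(a).

**Lemma 3.3.** *Assume that $M$ has a nonnegative potential $\rho$. Let $\gamma$ be a holomorphic isometry with $d(p,\gamma^kp)=o(k)$. Then $M$ has a $\gamma$-invariant nonnegative potential.*

*Proof.* Let $E$ be the space spanned by $\rho$ and the harmonic functions which are $O(1+|x|^2)$. It is finite-dimensional by Theorem 2.1(5). It is $\gamma$-invariant, because $\rho\circ\gamma-\rho$ is harmonic and, by Proposition 3.2, has at most quadratic growth. By the Jordan decomposition, there is a finite expansion
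$$\rho\circ\gamma^k=\sum_{\zeta\in\mathbb C^*,\ l\ge0}k^l\zeta^k\,e_{\zeta,l}\qquad(k\in\mathbb Z),\quad e_{\zeta,l}\in E\otimes\mathbb C.$$

Fix $x\in M$. Since $\sqrt\rho$ is Lipschitz, $\rho(\gamma^kx)=o(k^2)$ as $|k|\to\infty$. So only terms with $|\zeta|=1$ and $l\le1$ occur. Thus
$$0\le\rho(\gamma^kx)=k\,\sigma(k)+O(1),$$
where $\sigma$ is a real trigonometric polynomial.

Choose integers $N_j\to\infty$ with $\zeta^{N_j}\to1$ for all $\zeta$ which occur. Then $\sigma(k)=\lim\sigma(k+N_j)\ge0$ and $\sigma(k)=\lim\sigma(k-N_j)\le0$. Hence the terms with $l=1$ vanish as well.

It follows that the means $\frac1N\sum_{k=0}^{N-1}\rho\circ\gamma^k$ converge in $E$. Their limit is an invariant nonnegative potential. ∎

An admissible function gives weights of subquadratic growth.

**Lemma 3.4.** *Let $\rho$ be $\kappa$-admissible, let $2-2/\kappa<\alpha<2$, and let $Q>0$. There are constants $A,C$ depending only on $\kappa,\alpha,Q$ such that, for $r\ge r_0:=\max(1,\sqrt{\rho(p)})$, the function*
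$$\psi_r=A(1+\rho/r^2)^{\alpha/2}$$
*satisfies*
$$0\le\psi_r\le C(1+|x|/r)^\alpha,\qquad dd^c\psi_r\ge Q(r+|x|)^{-2}\omega.$$

*Proof.* We have $\sqrt\rho\le r+\sqrt\kappa\,|x|$, which gives the first bound. Put $\beta=\alpha/2$. Since $\frac i2\partial\rho\wedge\bar\partial\rho\le\frac14|\nabla\rho|^2\omega\le\kappa\rho\,\omega$, we get
$$dd^c\psi_r\ \ge\ A\beta\big(1-(1-\beta)\kappa\big)\frac{(1+\rho/r^2)^{\beta}}{r^2+\rho}\,\omega\ \ge\ \frac{cA}{(r+|x|)^2}\,\omega.$$
Here $c>0$ because $(1-\beta)\kappa<1$. It remains to take $A$ large. ∎

## 4. Some properties of holomorphic functions

In this section we fix a $\kappa$-admissible function $\rho$ and an exponent $\alpha\in(2-2/\kappa,2)$. We use the weights $\psi_r$ of Lemma 3.4 with
$$Q=\max\big(Q_0,\ 400(n+1)^2C_0\big).$$
All constants depend only on $n,\kappa,\alpha$.

### 4.1. Lower bounds on small balls

**Definition 4.1.** Let $\lambda\ge1$ and $R\ge r_0$. A holomorphic function $F$ on $M$ has *size $\lambda$ at scale $R$* if
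$$\log|F|\le\lambda(1+|x|/R)^2\ \text{ on }M,\qquad\sup_{B_R}\log|F|\ge-\lambda.$$

The following proposition rests on a version of Skoda's integrability theorem [Sko72] which is uniform in the scale. Its last assertion is a multiplicity estimate of the kind used by Mok [Mok84]. What matters for us is that the loss in (4.1) is only logarithmic.

**Proposition 4.2.** *If $F$ has size $\lambda$ at scale $R$, then*
$$\operatorname{avg}_{B_r}\log|F|\ge-C\lambda\log(2R/r)\qquad(0<r\le R). \tag{4.1}$$
*In particular, $\operatorname{ord}_pF\le C\lambda$.*

*Proof.* For $\delta>0$, the function
$$u=\frac1{2\lambda}\log\frac{|F|^2+\delta}{1+\delta}$$
is smooth and plurisubharmonic. It satisfies $u\le(1+|x|/R)^2$ and $\sup_{B_R}u\ge-1$.

**Claim 4.3.** *There are constants $s\ge1$ and $C$ such that $\operatorname{avg}_{B_R}e^{-u/s}\le C$.*

*Proof.* For $\Lambda\ge1$, apply Theorem 2.1(3) to $(1+16\Lambda)^2-u$ on $B_{16\Lambda R}$. This gives
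$$\operatorname{vol}\big(\{u\le-s\}\cap B_{\Lambda R}\big)\le C(\Lambda^2/s)^q\Lambda^{2n}V(R).$$
Let $\varepsilon>0$, to be fixed below. Using (2.1), we choose first $\Lambda$ and then $s\geq 1$, depending only on $n$ and $\varepsilon$, so that
$$\int_{\{u\le-s\}}\chi_R^2\le\varepsilon V(R). \tag{4.2}$$

Fix a smooth convex function $h$ on $\mathbb R$ with $h(t)=t$ for $t\le-3$ and $h''\ge1$ on $[-2,-1]$. Then $h$ is increasing and $h(t)\ge t$. Fix also a smooth function $\eta:\mathbb R\to[0,1]$ with $\eta=0$ on $(-\infty,-2]$ and $\eta=1$ on $[-1,\infty)$. Put
$$v=u/s,\qquad\varphi=\psi_R+h(v),\qquad g=\eta(v),\qquad\Theta=dd^c\varphi.$$

We have $\Theta\ge dd^c\psi_R$ everywhere, and $e^{-\varphi}\le e^2$ on the support of $g$. The form $\bar\partial g$ is supported in $\{-2\le v\le-1\}$. On this set $\Theta\ge\frac i2\partial v\wedge\bar\partial v$, so $|\bar\partial g|_\Theta\le C$. By Lemma 2.2 and (4.2), there is a holomorphic function $G$ with
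$$\int_M|G-g|^2\chi_R^2e^{-\varphi}\le C\varepsilon V(R). \tag{4.3}$$

On $B_{2R}$ we have $v\le9$, hence $\chi_R^2e^{-\varphi}\ge c$. Together, (4.2) and (4.3) give $\operatorname{avg}_{B_{2R}}|G-1|^2\le C\varepsilon$, with $C$ independent of $\varepsilon$ and $s$. By Theorem 2.1(2), we can fix $\varepsilon$ so that $|G|\ge\frac12$ on $B_R$.

On $B_R\cap\{v\le-2\}$ we have $g=0$ and $h(v)\le v+C$. Therefore $e^{-v}\le C|G-g|^2\chi_R^2e^{-\varphi}$ on this set. Elsewhere on $B_R$ we have $e^{-v}\le e^2$. The claim follows from (4.3). ∎

By Jensen's inequality and Theorem 2.1(1),
$$\exp\big(-\operatorname{avg}_{B_r}u/s\big)\le\operatorname{avg}_{B_r}e^{-u/s}\le C(R/r)^{2n}.$$
Letting $\delta\to0$ proves (4.1). As $r\to0$, the left side of (4.1) is at most $\operatorname{ord}_pF\cdot\log r+O(1)$. This gives the last assertion. ∎

### 4.2. Holomorphic eigenfunctions of an isometry

Let $\gamma$ be a holomorphic isometry which preserves $\rho$ and generates a free and properly discontinuous action of $\mathbb Z$. We write $UF=F\circ\gamma$, and we define the exit time
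$$D(r)=\min\{k\ge1:\ d(p,\gamma^kp)>r\}.$$
This is a nondecreasing function of $r$. Balls of a fixed small radius around the points $\gamma^kp$, $0\le k<D(r)$, are disjoint and lie in $B_{r+1}$. As in [Mil68], it follows that
$$D(r)=O(r^{2n})\qquad(r\to\infty). \tag{4.4}$$

**Proposition 4.4.** *For every sufficiently large $r$ there are $t\in\mathbb R$ and a holomorphic function $f$ on $M$ such that*

1. *$Uf=e^{it}f$;*
2. *$\dfrac1{2D(r)}\le|t|\le\dfrac{2\pi}{D(cr)}$;*
3. *$\log|f|\le C(1+|x|/r)^\alpha$ on $M$, and $\sup_{B_r}|f|\ge1$.*

*Proof. Step 1. A peak function.* Let $\|\cdot\|$ be the norm of $L^2(M,e^{-\psi_r})$, for which $U$ is unitary. Put $g=\chi_r/\|\chi_r\|$. By Lemma 2.2 with $w=1$, and by the choice of $Q$, there is a holomorphic function $F$ with $\|F-g\|\le\frac1{20}$.

Since $\psi_r\le C$ on $B_r$, we have $\|\chi_r\|^2\ge cV(r)$. By (2.1), there is a constant $\Lambda\ge1$ such that the part of $g$ outside $B_{\Lambda r}$ has norm at most $\frac1{20}$. Choose $\theta>0$ with $(1+\theta)^{n+1}\le\frac{21}{20}$, and put
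$$N_1=D(\theta r),\qquad N_2=D(2\Lambda r).$$

For $0\le k<N_1$ we have $|U^kg-g|\le g/20$ pointwise. The balls $B_{\Lambda r}$ and $\gamma^{-N_2}B_{\Lambda r}$ are disjoint, so $|\langle U^{N_2}g,g\rangle|\le\frac1{10}$. Hence
$$\|U^kF-F\|\le\tfrac3{20}\ \ (0\le k<N_1),\qquad\|U^{N_2}F-F\|\ge1,\qquad\|F1_{M\setminus B_{\Lambda r}}\|\le\tfrac1{10}. \tag{4.5}$$

*Step 2. Floquet decomposition.* Let $Y=M/\langle\gamma\rangle$. Consider the series
$$F_t=\sum_{k\in\mathbb Z}e^{-ikt}U^kF,\qquad t\in[-\pi,\pi].$$
The action is proper, so the $L^2$ norms of the $U^kF$ on any compact set are square summable. A subsequence of the partial sums therefore converges in $L^2_{\rm loc}(M)$ for almost every $t$. The limit $F_t$ is holomorphic and satisfies $UF_t=e^{it}F_t$. In particular, $|F_t|$ descends to $Y$.

Define a measure on $[-\pi,\pi]$ by
$$d\mu(t)=\Big(\int_Y|F_t|^2e^{-\psi_r}\Big)\frac{dt}{2\pi}.$$
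By Plancherel's theorem, $\mu$ has mass $\|F\|^2\le2$, and
$$\|U^kF-F\|^2=\int|e^{ikt}-1|^2\,d\mu(t).$$

Average this identity over $0\le k<N_1$. By (1.1) and (4.5), we get $\mu\{|t|>2\pi/N_1\}\le\frac9{400}$. Taking $k=N_2$ instead gives
$$1\le\tfrac14\cdot2+4\,\mu\{|t|\ge1/(2N_2)\}.$$
So the set $I=\{1/(2N_2)\le|t|\le2\pi/N_1\}$ satisfies $\mu(I)\ge\frac18-\frac9{400}>\frac1{10}$.

*Step 3. Choice of $t$.* Let $B'_R\subset Y$ be the image of $B_R$. It is a ball of radius $R$. By Plancherel's theorem and (4.5),
$$\int_{-\pi}^\pi\Big(\int_{Y\setminus B'_{\Lambda r}}|F_t|^2e^{-\psi_r}\Big)\frac{dt}{2\pi}\le\frac1{100}.$$
Hence there is $t\in I$ such that $\int_Y|F_t|^2e^{-\psi_r}$ is finite and nonzero, and at least half of this integral comes from $B'_{\Lambda r}$. Let $f$ be the positive multiple of $F_t$ with $\sup_{B_{\Lambda r}}|f|=1$. Then
$$\int_Y|f|^2e^{-\psi_r}\le2\operatorname{vol}B'_{\Lambda r}.$$
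For $R\ge\Lambda r$, Theorem 2.1(2) applied on $Y$ gives
$$\sup_{B_R}|f|^2\le C\operatorname{avg}_{B'_{2R}}|f|^2\le C\exp\big(C(R/r)^\alpha\big).$$
The proposition follows after replacing $r$ by $r/(2\Lambda)$. ∎

## 5. Fundamental groups and distortion

We now prove the results stated in the introduction.

**Theorem 5.1** (= Theorem A)**.** *Let $X$ be a complete Kähler manifold of dimension $n$ with $\mathrm{Ric}\ge0$ which satisfies* (a) *or* (b)*. Then $\pi_1(X)$ has a nilpotent subgroup of index at most $C(n)$ with torsion commutator subgroup, and all finitely generated subgroups of $\pi_1(X)$ are virtually abelian.*

We deduce it from the following theorem, which contains Theorem B.

**Theorem 5.2.** *Let $M$ be a complete Kähler manifold with $\mathrm{Ric}\ge0$. Let $\gamma$ be a holomorphic isometry generating a free and properly discontinuous action of $\mathbb Z$. If $M$ carries a $\gamma$-invariant $\kappa$-admissible function, then*
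$$\limsup_{k\to\infty}\frac{\log d(p,\gamma^kp)}{\log k}\ge\frac{\kappa}{2\kappa-2}. \tag{5.1}$$
*If $M$ has a potential bounded from below, invariant or not, then (5.1) holds with $\kappa=n+1$.*

The proof has three ingredients:

- eigenfunctions of subquadratic order at every large scale (Proposition 4.4);
- the logarithmic loss in passing to smaller balls (Proposition 4.2);
- a Poincaré–Siegel count of Taylor coefficients.

In §5.1 we select the scales, and in §5.2 we show that the corresponding eigenfunctions are independent. The two theorems are proved in §5.3 and §5.4. Examples are given in §5.5.

### 5.1. Choice of scales

In §5.1 and §5.2 we assume that $\rho$ is $\gamma$-invariant and $\kappa$-admissible, and that (5.1) fails. Then there is $a>2-2/\kappa\ge1$ such that $d(p,\gamma^kp)\le Ck^{1/a}$ for all $k\geq 1$. Together with (4.4), this gives
$$c\,r^a\le D(r)\le Cr^{2n}\qquad(r\ge1). \tag{5.2}$$
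Fix $\alpha\in(2-2/\kappa,2)$, $\varepsilon\in(0,1)$ and an integer $J$ such that
$$\alpha+3\varepsilon<a,\qquad J\varepsilon>n(\alpha+\varepsilon). \tag{5.3}$$
Let $K$ be a large parameter. From now on, constants may depend on all the preceding data, but not on $K$.

**Lemma 5.3.** *For large $K$ there are integers $1\le e_1<\dots<e_J\le C$ such that*
$$e_{j+1}\ge2n(e_j+1)+1\quad(j<J),\qquad D(K^{e_j+1})\ge K^{\alpha+3\varepsilon}D(K^{e_j})\quad(j\le J).$$

*Proof.* Put $b=\alpha+3\varepsilon$. Given an integer $e'\ge1$, let $e''>e'$ be the least integer with $(a-b)e''\ge2ne'+1$. Suppose that $D(K^{e+1})<K^bD(K^e)$ for all integers $e\in[e',e'')$. Then (5.2) gives
$$cK^{ae''}\le D(K^{e''})\le CK^{2ne'+be''},$$
which is false for large $K$. So some $e\in[e',e'')$ satisfies the required inequality. Apply this $J$ times, first with $e'=1$ and then with $e'=2n(e_j+1)+1$. ∎

We set
$$r_j=K^{e_j},\qquad R_j=Kr_j,\qquad m=\lceil K^\varepsilon\rceil,\qquad\lambda=K^{\alpha+\varepsilon}.$$
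Let $(f_j,t_j)$ be given by Proposition 4.4 at the scale $r_j$. By (5.2),
$$\frac1{2D(r_j)}\le|t_j|\le\frac C{r_j}. \tag{5.4}$$
Since $1+|x|/r_j\le K(1+|x|/R_j)$, we also have
$$\log|f_l|\le CK^\alpha(1+|x|/R_j)^2\qquad(l\ge j). \tag{5.5}$$
In particular, $f_j$ has size $CK^\alpha$ at scale $R_j$.

### 5.2. Independence of the eigenfunctions

Let $\mathcal P_j$ be the space of polynomials in $X_j,\dots,X_J$ of degree less than $m$ in each variable, and let $\mathcal P_{J+1}=\mathbb C$. For $P\in\mathcal P_j$, let $|P|$ be the largest modulus of a coefficient, and put $F_P=P(f_j,\dots,f_J)$. By (5.5),
$$\log|F_P|\le\log|P|+C\lambda(1+|x|/R_j)^2. \tag{5.6}$$

**Proposition 5.4.** *Let $K$ be large and $1\le j\le J$. For every $P\in\mathcal P_j$ with $|P|=1$, the function $F_P$ has size $C\lambda(\log K)^{J-j}$ at scale $2R_j$.*

*Proof.* The upper bound follows from (5.6). We prove the lower bound by descending induction on $j$.

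Write $P=\sum_{\mu=0}^{m-1}X_j^\mu P_\mu$ with $P_\mu\in\mathcal P_{j+1}$, and choose $\nu$ with $|P_\nu|=1$. We isolate this term by averaging along the orbit.

*Step 1. The averaging operator.* Put
$$L=\lceil8\pi D(r_j)\rceil,\qquad N=\lceil K^{\alpha+2\varepsilon}\rceil,\qquad T=\Big(\frac1L\sum_{k=0}^{L-1}e^{-ik\nu t_j}U^k\Big)^N.$$
By Lemma 5.3, we have $LN\le D(R_j)$ for large $K$. So $T$ is a linear combination of the $U^k$ with $0\le k<D(R_j)$, and the moduli of its coefficients have sum at most 1. For these $k$ we have $\gamma^kB_{R_j}\subset B_{2R_j}$. Hence
$$\sup_{B_{R_j}}|TF_P|\le\sup_{B_{2R_j}}|F_P|. \tag{5.7}$$

*Step 2. Its effect on monomials.* The operator $T$ multiplies the monomial $f_j^\mu\prod_{l>j}f_l^{\mu_l}$ by
$$S_L\big((\mu-\nu)t_j+\tau\big)^N,\qquad\tau=\sum_{l>j}\mu_lt_l.$$
If $j=J$, then $\tau=0$. If $j<J$, then (5.2), (5.4) and Lemma 5.3 give
$$LN|\tau|\le CR_j^{2n}\,\frac m{r_{j+1}}\le CK^{\varepsilon-1}\le\frac12.$$
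By (5.4) we also have $L|t_j|\ge4\pi$, and $m|t_j|\le1$ for large $K$. In particular $|\tau|\le|t_j|/2$. We now use (1.1).

- If $\mu=\nu$, the multiplier has modulus between $(1-L|\tau|)^N\ge\frac12$ and $1$.
- If $\mu\ne\nu$, then $2\pi/L\le|(\mu-\nu)t_j+\tau|\le1$, so the multiplier has modulus at most $2^{-N}$.

Consequently
$$TF_P=f_j^\nu F_{P'}+F_{P''},$$
where $P'\in\mathcal P_{j+1}$ satisfies $\frac12\le|P'|\le1$, and $P''\in\mathcal P_j$ satisfies $|P''|\le2^{-N}$.

*Step 3. The main term dominates.* We claim that
$$\operatorname{avg}_{B_{R_j}}\log|F_{P'}|\ge-C\lambda(\log K)^{J-j}.$$
For $j=J$ this is clear, since $P'$ is a constant. For $j<J$, the induction hypothesis says that $F_{P'}/|P'|$ has size $C\lambda(\log K)^{J-j-1}$ at scale $2R_{j+1}$. The claim then follows from Proposition 4.2, because $\log(4R_{j+1}/R_j)\le C\log K$.

Proposition 4.2 also gives
$$\operatorname{avg}_{B_{R_j}}\log|f_j^\nu|\ge-CmK^\alpha\ge-C\lambda.$$
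Adding the two estimates, we obtain
$$\sup_{B_{R_j}}|f_j^\nu F_{P'}|\ge\exp\big(-C\lambda(\log K)^{J-j}\big).$$

On the other hand, (5.6) gives $|F_{P''}|\le2^{-N}e^{C\lambda}$ on $B_{R_j}$. Since $N\ge\lambda K^\varepsilon$, this is less than half of the preceding lower bound for large $K$. The proposition now follows from (5.7). ∎

### 5.3. Proof of Theorem 5.2

Suppose that $M$ carries an invariant $\kappa$-admissible function and that (5.1) fails. By Proposition 5.4 with $j=1$ and Proposition 4.2, every nonzero $P\in\mathcal P_1$ satisfies
$$\operatorname{ord}_pF_P\le C\lambda(\log K)^{J-1}.$$
Thus $\mathcal P_1$ injects into the space of holomorphic jets of this order at $p$. Comparing dimensions, we get
$$K^{J\varepsilon}\le m^J\le CK^{n(\alpha+\varepsilon)}(\log K)^{n(J-1)}.$$
For large $K$ this contradicts (5.3). The first assertion is proved.

Suppose now that $M$ has a potential bounded from below, and that (5.1) fails for $\kappa=n+1$. Then $d(p,\gamma^kp)=o(k)$. Lemma 3.3 gives an invariant nonnegative potential, which is $(n+1)$-admissible by Proposition 3.2. This contradicts the first assertion. ∎

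### 5.4. Proof of Theorem 5.1

Let $M$ be the universal cover of $X$. In case (b), the lift of $1+\rho$ is $\pi_1(X)$-invariant and $\kappa$-admissible for some $\kappa$. In both cases, Theorem 5.2 therefore shows that no element $\gamma\in\pi_1(X)$ of infinite order satisfies $d(p,\gamma^kp)=O(\sqrt k)$.

Let $\Gamma\subset\pi_1(X)$ be the nilpotent subgroup given by Theorem 2.1(6), and let $H\subset\Gamma$ be a finitely generated subgroup. Then $H$ has a torsion-free subgroup $H_0$ of finite index. We show that $H_0$ is abelian.

Assume the contrary. Take $y$ in the second center of $H_0$ but not in its center, and take $x\in H_0$ with $\gamma:=[x,y]\ne1$. Then $\gamma$ is central in $H_0$ and has infinite order. Every integer $k\ge1$ can be written as $k=u^2+v$ with $0\le v\le2u$, and then
$$\gamma^k=[x^u,y^u]\,[x^v,y].$$
This word has length at most $8u+2$ in $x$ and $y$. Hence $d(p,\gamma^kp)=O(\sqrt k)$, a contradiction.

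So $H$ is virtually abelian. Its quotient by its finite torsion subgroup is torsion-free, nilpotent and virtually abelian, hence abelian. Thus $[H,H]$ is finite. Every element of $[\Gamma,\Gamma]$ lies in $[H,H]$ for some such $H$, so $[\Gamma,\Gamma]$ is a torsion group.

Finally, a finitely generated subgroup of $\pi_1(X)$ meets $\Gamma$ in a finitely generated subgroup of finite index. It is therefore virtually abelian. ∎

### 5.5. Illustrative examples

The first example shows that, for finitely generated groups, virtual abelianity is the only restriction.

**Example 5.5.** *Every finitely generated virtually abelian group $\Gamma$ is the fundamental group of a complete Ricci-flat Kähler manifold with a nonnegative potential.*

Let $\Lambda\simeq\mathbb Z^k$ be a normal subgroup of finite index. Inducing the translation action of $\Lambda$ on $\mathbb R^k$, we get a proper isometric action of $\Gamma$ on some $\mathbb R^N$, in which $\Lambda$ acts faithfully by translations. It extends holomorphically to $\mathbb C^N$ and preserves the flat potential $2|\operatorname{Im}w|^2$.

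Embed $\Gamma/\Lambda$ in some $\mathrm{SU}(l)$. The simply connected manifold $Z=T^*\mathrm{SL}_l(\mathbb C)$ carries Kronheimer's complete hyperkähler metric, which is invariant under the free left action of $\mathrm{SU}(l)$ [Kro04]. This metric has an invariant Kähler potential given by a sum of squared $L^2$ norms of Nahm data, hence nonnegative ([DS96]; see also [May18, §1]).

The diagonal action of $\Gamma$ on $\mathbb C^N\times Z$ is free and properly discontinuous. The quotient has the required properties.

**Example 5.6.** Let $\mathcal H$ be the group of upper unitriangular $3\times3$ matrices, and put $X=\mathcal H(\mathbb Z)\backslash\mathcal H(\mathbb C)$. This is a principal $\mathbb C^*$-bundle over $(\mathbb C^*)^2$, hence a Stein manifold. Its tangent bundle is holomorphically trivial and its universal cover is $\mathbb C^3$.

For large $N$, the manifold $X\times\mathbb C^N$ carries a complete Riemannian metric with positive Ricci curvature [Wei88]. Its fundamental group is $\mathcal H(\mathbb Z)$. By Theorem A, no strictly plurisubharmonic function bounded from below defines a complete metric with $\mathrm{Ric}\ge0$ on it. The same holds for every complex structure on a manifold homotopy equivalent to a compact nilmanifold other than a torus.
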